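# Torus actions and holomorphic normalization: the exact range of the criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raissy characterized the holomorphically normalizable germs of biholomorphism of $\mathbb C^n$ by means of commuting torus actions, under hypotheses on the torsion of the spectrum and on the Jordan blocks. We determine all the linear parts for which such a characterization exists, and we give one rule for the weights that works for each of them. For every other linear part we construct two formally conjugate germs, commuting with the same types of torus actions, of which only one is holomorphically normalizable. When there are infinitely many resonances we also find all the weight matrices that characterize normalizability, and the least dimension of the torus. As an application, we decide when the normalizability of an iterate implies that of the germ.

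## 1. Introduction

Let $f$ be a germ of biholomorphism of $\mathbb C^n$ fixing the origin $O$. We take its linear part $A$ in Jordan normal form, with semisimple part $S=\operatorname{Diag}(\lambda_1,\dots,\lambda_n)$. The *exponent* of a monomial map $z^Qe_j$, with $Q\in\mathbb N^n$ and $|Q|\ge1$, is $P=Q-e_j$. The monomial is *resonant* if $\lambda^P=1$. We write $\mathcal R(\lambda)$ for the set of resonant monomials, linear ones included.

The germ is in *Poincaré–Dulac normal form* if it contains only resonant monomials, that is, if it commutes with $S$. A formal change of coordinates always achieves this. We call $f$ *normalizable* if a holomorphic one does.

Zung [Z] proved that a germ of vector field is normalizable exactly when it is preserved by a torus action with suitable weights. Raissy [R] asked which torus actions play this role for maps. We phrase the question as follows.

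**Definition 1.1.** For $\Theta\in M_{n\times r}(\mathbb Z)$, $r\ge0$, let $T_\Theta$ be the image of the representation $x\mapsto\operatorname{Diag}(e^{2\pi i(\Theta x)_j})$ of $\mathbb T^r$. We always assume that $T_\Theta$ commutes with $A$. A holomorphic action of $\mathbb T^r$ on $(\mathbb C^n,O)$ has *weight matrix* $\Theta$ if its linear part is this representation, up to conjugation by a matrix commuting with $A$.

We call $\Theta$ *necessary* if every normalizable germ with linear part $A$ commutes with such an action. We call it *sufficient* if every germ with linear part $A$ commuting with such an action is normalizable.

For a closed group $K$ of diagonal unitary matrices, $\mathcal R(K)$ denotes the set of monomial maps commuting with $K$. Thus $\mathcal R(\Theta):=\mathcal R(T_\Theta)$ consists of the monomials whose exponent is orthogonal to the columns of $\Theta$.

The difficulty for maps is that the group generated by the eigenvalues may have torsion. In the terminology of [R], the known result is the following.

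**Theorem 1.1** (Raissy [R, Theorems 1.9–1.11]). *A necessary and sufficient weight matrix exists in the torsion-free case and in the impure torsion case. It also exists in the pure torsion case if the spectrum can be simplified, under a compatibility hypothesis when $A$ is not diagonalizable.*

In each of these cases the weight matrix has the same nonlinear resonances as $\lambda$. For spectra that cannot be simplified, [R, Proposition 1.12] gives only a sufficient condition. We settle all the remaining cases.

**Definition 1.2.** Let $L\subset\mathbb Z^n$ be the group generated by the exponents of the resonant monomials. Let $\Theta_\lambda$ be a matrix whose columns are a basis of $L^\perp\cap\mathbb Z^n$, and put $T_\lambda=T_{\Theta_\lambda}$. We say that $\lambda$ is *saturated* if every monomial whose exponent has a nonzero multiple in $L$ is resonant. Equivalently, $\mathcal R(\Theta_\lambda)=\mathcal R(\lambda)$.

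The lattice $L^\perp\cap\mathbb Z^n$ is the analogue for maps of the one used in [Z].

**Theorem 1.2.** *Let $A$ be any invertible Jordan matrix.*

*(i) If $\mathcal R(\lambda)$ is finite or $\lambda$ is saturated, then $\Theta_\lambda$ is necessary and sufficient. When $\mathcal R(\lambda)$ is finite, it can be replaced by a single column of positive integers.*

*(ii) Otherwise there are two formally conjugate holomorphic germs $f$ and $g$ with linear part $A$, tangent to any prescribed order, such that $f$ is in normal form and $g$ is not normalizable. Moreover, the torus actions commuting with $f$ and those commuting with $g$ have exactly the same linear parts.*

So in case (ii) no criterion in terms of weight matrices exists, even if the weights may depend on the formal class of the germ. For $n=1$ this case consists of the roots of unity other than $1$, where the conclusion follows from the Écalle–Voronin classification [É], [V].

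We can also describe the weight matrices that work. Let $I$ be the union of the supports of the $Q\in\mathbb N^n$ with $\lambda^Q=1$. Let $s$ be the rank of the multiplicative group generated by the $\lambda_i$ with $i\in I$.

**Theorem 1.3.** *Suppose that $\mathcal R(\lambda)$ is infinite. Then $\Theta$ is necessary if and only if $\mathcal R(\lambda)\subseteq\mathcal R(\Theta)$. It is necessary and sufficient if and only if $\mathcal R(\lambda)=\mathcal R(\Theta)$. If $\lambda$ is saturated, the least rank of a necessary and sufficient matrix is $s$ when $I=\{1,\dots,n\}$, and $s+1$ otherwise.*

**Theorem 1.4.** *If $\mathcal R(\Theta)$ is finite or contained in $\mathcal R(\lambda)$, then $\Theta$ is sufficient. Suppose that neither holds.*

*(i) If some nonconstant monomial function is invariant under both $T_\Theta$ and $S$, then $\Theta$ is not sufficient.*

*(ii) In any case, $\Theta$ fails to be sufficient for some Jordan matrix with the same blocks as $A$, whose eigenvalues satisfy exactly the same multiplicative relations as $\lambda$.*

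This lists all the torus actions that force normalizability without any arithmetic hypothesis. These theorems rest on results about individual germs.

**Theorem 1.5.** *Let $f$ commute with a holomorphic action of a compact Lie group $K$ on $(\mathbb C^n,O)$. Suppose that there is $m\ge1$ such that $\psi\circ f^m=\psi$ for every $K$-invariant holomorphic germ $\psi$. Then $f$ is normalizable.*

See [CW] for related convergence results for vector fields with symmetries. To state a converse, recall that a normal form can be written as $S\circ\exp N$, where $N$ is a formal vector field with nilpotent linear part.

**Theorem 1.6.** *Let $f=S\circ\exp N$ be a holomorphic normal form commuting with a closed group $K$ of diagonal unitary matrices. Suppose that some power $S^m$, $m\ge 1$, fixes all the $K$-invariant monomial functions, and that either $N$ converges or $m=1$. Then the following are equivalent:*

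*(i) every holomorphic germ conjugate to $f$ by a $K$-equivariant formal map tangent to the identity is normalizable;*

*(ii) $\mathcal R(K)\subseteq\mathcal R(\lambda)$, or some iterate of $f$ fixes all the $K$-invariant functions.*

A power $S^m$ as above always exists when $K\supseteq T_\lambda$. We do not know whether the equivalence remains true when $N$ diverges and one must take $m>1$. That case is not needed for the other results.

Linearizability of an iterate always implies linearizability of the germ when $A$ is diagonalizable (see [PM2, Proposition 3.7]). For normalizability the answer is different.

**Corollary 1.7.** *Let $k\ge2$. The implication "$f^k$ normalizable $\Rightarrow$ $f$ normalizable" holds for all germs with linear part $A$ if and only if $\mathcal R(\lambda)$ is finite or $\mathcal R(\lambda_1^k,\dots,\lambda_n^k)=\mathcal R(\lambda)$.*

The paper is organized as follows. Section 2 collects standard facts, and Section 3 proves Theorem 1.5. In Section 4 we build normal forms with as few torus symmetries as possible. In Section 5 we construct non-normalizable germs in a given formal class and prove Theorem 1.6. Section 6 contains the remaining proofs and some examples.

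## 2. Preliminaries

Composition with a formal diffeomorphism $f$ is an automorphism of each algebra of jets of functions. The Jordan decompositions of these automorphisms define commuting formal diffeomorphisms $f_s$ and $f_u$, semisimple and unipotent, with $f=f_s\circ f_u$. This decomposition is unique, and whatever commutes with $f$ commutes with $f_s$. The same holds for finite jets. Moreover $f_u=\exp N$ for a unique formal vector field $N$ with nilpotent linear part.

**Lemma 2.1.** *A germ $f$ with linear part $A$ is in normal form if and only if $f_s=S$. It is normalizable if and only if $h\circ f_s=S\circ h$ for some holomorphic $h$ tangent to the identity. In particular, $f$ is not normalizable if $f_s$ diverges.*

*Proof.* If $f$ commutes with $S$, then $f=S\circ(S^{-1}f)$ is its Jordan decomposition. Conversely, $f$ always commutes with $f_s$. The other assertions follow by conjugation. ∎

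By Bochner's theorem [B], a holomorphic action of a compact Lie group on $(\mathbb C^n,O)$ is linearized by a holomorphic map tangent to the identity. Hence $\Theta$ is sufficient exactly when every germ with linear part $A$ commuting with the linear group $T_\Theta$ is normalizable.

**Lemma 2.2.** *Let $\Gamma$ be a subgroup of $\mathbb Z^n$, and let $J$ be the union of the supports of the elements of $\Gamma\cap\mathbb N^n$.*

*(i) Infinitely many monomials have exponent in $\Gamma$ if and only if $J\neq\emptyset$.*

*(ii) Every element of $\Gamma$ supported in $J$ is a difference of two elements of $\Gamma\cap\mathbb N^n$.*

*(iii) There is $\theta\in\mathbb N^n$ orthogonal to $\Gamma$ whose support is the complement of $J$.*

*Proof.* Choose $Q_0\in\Gamma\cap\mathbb N^n$ with support $J$.

(i) If $Q_0\ne0$, consider the monomials $z^{pQ_0}z_1e_1$. Conversely, by Dickson's lemma, an infinite set of monomials contains two elements $z^Qe_j$, $z^{Q'}e_j$ with $0\ne Q'-Q\in\mathbb N^n$.

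(ii) Add a large multiple of $Q_0$.

(iii) For the same reason, the projection of $\Gamma$ to the coordinates outside $J$ contains no nonzero vector with nonnegative entries. By Gordan's theorem of the alternative, this projection is orthogonal to a vector of positive integers. ∎

**Remark 2.3.** Let $K_\lambda$ be the group of diagonal unitary matrices $t$ such that $t^P=1$ for all $P\in\mathbb Z^n$ with $\lambda^P=1$. It is dual to the group generated by the eigenvalues, so it is the product of a torus and a finite cyclic group. By duality, $\mathcal R(K_\lambda)=\mathcal R(\lambda)$.

Bochner's theorem then shows that, for every $A$, a germ is normalizable if and only if it commutes with an action of $K_\lambda$ whose linear part is the given one. Theorem 1.2 says exactly when a connected group can be used instead.

## 3. Invariant functions and normal forms

*Proof of Theorem 1.5.* We may assume that $K$ acts linearly. Let $\mathcal O$ be the ring of holomorphic germs at $O$, and $\mathcal O^K$ the subring of invariant germs. Let $W$ be the $\mathcal O^K$-module of equivariant holomorphic germs $(\mathbb C^n,O)\to(\mathbb C^n,O)$.

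This module is finitely generated. Indeed, since $\mathcal O$ is Noetherian, finitely many elements of $W$ generate the $\mathcal O$-module spanned by $W$, and the coefficients can be averaged over $K$.

Put $\Phi w=w\circ f$ for $w\in W$. By hypothesis $\Phi^m$ is $\mathcal O^K$-linear. By the Cayley–Hamilton theorem, $p(\Phi^m)=0$ for some monic $p\in\mathcal O^K[X]$. Let $p_i$ be obtained by composing the coefficients of $p$ with $f^i$, and set
$$q(X)=\prod_{i=0}^{m-1}p_i(X^m).$$
The coefficients of $q$ lie in the ring $\mathcal B$ of germs invariant under both $K$ and $f$. The operator $\Phi$ is $\mathcal B$-linear, and $q(\Phi)=0$.

Let $\prod_\mu(X-\mu)^{d_\mu}$ be the value of $q$ at $O$. Grouping the roots near each $\mu$, we obtain a factorization $q=\prod q_\mu$ into monic polynomials, and a Bézout identity $1=\sum b_\mu$ with $q$ dividing $q_\mu b_\mu$. The coefficients of $q_\mu$ and $b_\mu$ are holomorphic functions of those of $q$, so they belong to $\mathcal B$.

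The holomorphic maps $w_\mu=b_\mu(\Phi)\,\mathrm{id}$ satisfy
$$\sum_\mu w_\mu=\mathrm{id},\qquad q_\mu(\Phi)w_\mu=0 .$$
The coefficients of $r_\mu=(X-\mu)^{d_\mu}-q_\mu$ vanish at $O$. Hence $(\Phi-\mu)^{ld_\mu}w_\mu=r_\mu(\Phi)^lw_\mu$ vanishes to order at least $l$. So every jet of $w_\mu$ lies in the generalized $\mu$-eigenspace of composition with $f$, which means that
$$w_\mu\circ f_s=\mu\, w_\mu .$$

The linear parts $\pi_\mu$ of the $w_\mu$ satisfy $\pi_\mu S=\mu\pi_\mu$ and $\sum\pi_\mu=\mathrm{id}$. They are therefore the spectral projections of $S$. The holomorphic map $h=\sum\pi_\mu w_\mu$ is tangent to the identity and satisfies $h\circ f_s=S\circ h$. Lemma 2.1 concludes the proof. ∎

## 4. Normal forms with few torus actions

Every normal form commutes with $T_\lambda$. We now show that no other torus action can be expected.

**Proposition 4.1.** *Suppose that $\mathcal R(\lambda)$ is infinite. There are an integer $M$ and a polynomial normal form $f_0$ with linear part $A$ with the following property. If a germ has the same $M$-jet as $f_0$, then every torus action commuting with it has linear part in $T_\lambda$.*

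We use a standard fact [St, §2.13]: *if a connected linear algebraic group acts on an affine variety, the orbit of a point fixed by a maximal torus is closed.* Indeed, its orbit under a Borel subgroup containing that torus is the orbit of a unipotent group, hence closed, and the flag variety is complete.

*Proof.* In this proof $T$, $T'$ denote complex algebraic tori, and $T_*$ is the complexification of $T_\lambda$. For a normal form $f$, let $C_M(f)$ be the centralizer of its $M$-jet in the algebraic group of invertible $M$-jets. The elements of $C_M(f)$ commute with $f_s=S$, so they are resonant. Hence $T_*$ is central in $C_M(f)$.

It is enough to find $f_0$ and $M$ such that $T_*$ is a maximal torus of $C_M(f_0)$. Being central, $T_*$ then contains every torus of $C_M(f_0)$. In particular it contains the Zariski closure of the $M$-jets of any commuting torus action.

Call $(f,M,T)$ *admissible* if:

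- $f$ is a polynomial normal form of degree at most $M$ with linear part $A$;
- $T\supseteq T_*$ is a torus of diagonal matrices commuting with $f$;
- $T$ is a maximal torus of $C_M(f)$.

Let $D$ be the group of invertible matrices that are scalar on each Jordan block. Then $(A,1,D)$ is admissible, because a matrix commuting with $D$ preserves each block, and a semisimple matrix commuting with a Jordan block is scalar.

By Lemma 2.2 there is $Q\in\mathbb N^n\setminus\{0\}$ with $\lambda^Q=1$. The character $\alpha(t)=t^Q$ is trivial on $T_*$, because $Q\in L$. It is nontrivial on $D$.

Let $(f,M,T)$ be admissible, with $\alpha$ nontrivial on $T$. We shall construct an admissible $(f',d,T')$ with $\dim T'=\dim T-1$, such that either $T'=T_*$ or $\alpha$ is nontrivial on $T'$. Repeating this step proves the proposition.

We write characters additively, and say that a map $Z$ has weight $\chi$ if $t^{-1}Z\circ t=\chi(t)Z$ for all $t\in T$. The weights of the resonant monomials span a rational space of dimension $\dim T/T_*$. If this dimension is at least $2$, let $\beta$ be one of these weights not proportional to $\alpha$. Otherwise let $\beta=0$, the weight of $z_1e_1$.

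The characters $\beta+p\alpha$, $p\ge1$, are distinct nonzero weights of resonant monomials. We can therefore choose one of them, $\chi$, such that the least degree $d$ of a resonant monomial of weight $\chi$ is larger than $M$.

Let $\mathcal P\neq0$ be the space of resonant homogeneous maps of degree $d$ and weight $\chi$. The operator $Z\mapsto A^{-1}Z\circ A-Z$ is nilpotent on $\mathcal P$. Hence there is $Y\in\mathcal P$ such that
$$Y\ne Z\circ A-AZ\quad\text{for all }Z\in\mathcal P. \tag{1}$$
Put $f'=f+Y$, and let $T'$ be the identity component of $\ker\chi$. All the required properties are clear, except the maximality of $T'$ in $C_d(f')$.

Let $E$ be the identity component of the group of invertible resonant $d$-jets whose $M$-jet lies in $C_M(f)$. The kernel of $E\to C_M(f)$ is unipotent, so $T$ is a maximal torus of $E$. Also, $E$ contains the identity component of $C_d(f')$.

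Suppose that $T'$ is not maximal in $C_d(f')$. Then the $d$-jet of $f'$ commutes with a torus of dimension $\dim T$, which is a maximal torus of $E$. Its orbit under conjugation by $E$ is therefore closed. Conjugating by $T$, we see that this orbit contains $f+cY$ for all $c\ne0$, and hence for $c=0$.

So $Y$ is tangent to the orbit at $f$. This means that
$$Y=Z\circ f-\mathrm df\cdot Z+O(|z|^{d+1})$$
for some resonant polynomial map $Z$. Since $f$ commutes with $T$, we may replace $Z$ by its component of weight $\chi$. This component has no terms of degree less than $d$. Comparing the terms of degree $d$ contradicts (1). ∎

## 5. Construction of non-normalizable germs

In this section $N$ is a formal vector field vanishing at $O$, with nilpotent linear part. We set
$$\mathcal DY=[N,Y]=\mathrm dY\cdot N-\mathrm dN\cdot Y .$$
The operator $\mathcal D$ is nilpotent on each space of jets of vector fields vanishing at $O$. So $\rho(\mathcal D)$ is defined for every power series $\rho$.

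**Lemma 5.1.** *Let $\psi$ be a polynomial with $\psi(O)=0$ and $N\psi\ne0$. Let $Y_0\ne0$ be a polynomial vector field vanishing at $O$, and let $\rho(x)=\sum c_lx^l$ have finite radius of convergence. Then there is a convergent series $a$ in one variable such that $\rho(\mathcal D)(a(\psi)Y_0)$ diverges.*

*Proof.* Choose linear coordinates in which the linear part of the $j$-th component of $N$ involves only the $z_i$ with $i>j$. Give weight $n+j$ to $z_j$ and weight $-(n+j)$ to $e_j$. Every monomial of $N$ then has positive weight. Hence $N$ and $\mathcal D$ strictly increase the weighted order. We write $\operatorname{in}(\cdot)$ for the part of lowest weight.

Suppose that $\rho(\mathcal D)(a(\psi)Y_0)$ converges for every $a=\sum a_px^p$ with $(a_p)\in\ell^1$. Each of its Taylor coefficients is a linear form in finitely many $a_p$. For $j\ge1$, consider the set of those $a$ for which, for every $d$, all coefficients of degree $d$ have modulus at most $j^d$. These sets are closed, convex and symmetric, and they cover $\ell^1$. By Baire's theorem one of them contains a ball centred at $0$.

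Hence there are a constant $C$ and a polydisc $\Delta$ centred at $O$ on which
$$|\psi|\le1\qquad\text{and}\qquad|\rho(\mathcal D)(\psi^pY_0)|\le C\quad\text{for all }p\ge0 .$$
It follows that
$$Z_m=\sum_{p=0}^m\binom mp(-\psi)^{m-p}\,\rho(\mathcal D)(\psi^pY_0)$$
is bounded by $2^mC$ on $\Delta$.

Apply the Leibniz rule to $\mathcal D^l((\psi-c)^mY_0)$ with $c$ constant, and then substitute $c=\psi$. This gives
$$Z_m=\sum_{l\ge m}c_l\sum_{\substack{l_0+\dots+l_m=l\\ l_0\ge0,\ l_1,\dots,l_m\ge1}}\frac{l!}{l_0!\cdots l_m!}\,(N^{l_1}\psi)\cdots(N^{l_m}\psi)\,\mathcal D^{l_0}Y_0 .$$
The term with $l=m$ is $c_m\,m!\,(N\psi)^mY_0$, and all the others have higher weighted order. Therefore
$$c_m\,m!\,\operatorname{in}(N\psi)^m\operatorname{in}(Y_0)$$
is a weighted homogeneous component of $Z_m$.

Such a component is a Fourier coefficient for the weighted circle action, which preserves $\Delta$. So it too is bounded by $2^mC$ on $\Delta$. Evaluate it at a point where $\operatorname{in}(N\psi)\operatorname{in}(Y_0)\ne0$. We find that $|c_m|\,m!$ grows at most exponentially. Then $\rho$ is entire, a contradiction. ∎

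**Proposition 5.2.** *Let $f=S\circ\exp N$ be a holomorphic normal form commuting with a closed group $K$ of diagonal unitary matrices, with $\mathcal R(K)\not\subseteq\mathcal R(\lambda)$. Let $\psi$ be a monomial function invariant under $K$ and $S$, with $N\psi\ne0$. Assume one of the following:*

*(a) $N$ converges;*

*(b) $S$ fixes every $K$-invariant monomial function.*

*Then for every $\nu\ge1$ there is a holomorphic germ $g$ with the same $\nu$-jet as $f$ such that $g_s$ diverges, and $g$ is conjugate to $f$ by a $K$-equivariant formal map tangent to the identity.*

By uniqueness of the logarithm, $N$ is invariant under $K$ and $S$. We say that a vector field $Y$ has *multiplier* $\zeta$ if $S^{-1}Y\circ S=\zeta Y$. We call a monomial *bad* if it lies in $\mathcal R(K)\setminus\mathcal R(\lambda)$. Its multiplier is then different from $1$.

The construction in case (a) is modelled on the holonomy of the strong separatrix of a saddle-node [MR]. The passage from a first variation to an actual germ uses the potential-theoretic argument of Pérez-Marco [PM1], [PM2].

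*Proof in case (a).* Let $Y_0$ be a bad monomial, with multiplier $\zeta$. After multiplying it by a power of $\psi$, we may assume that its degree exceeds $\nu$. Choose $\omega$ with $e^\omega=\zeta$, so that $\omega\ne0$. By Lemma 5.1 there is a holomorphic field $Y=a(\psi)Y_0$ such that $(\omega+\mathcal D)^{-1}Y$ diverges. This field is $K$-equivariant and has multiplier $\zeta$.

For $t\in\mathbb C$, let $\phi_t$ be the flow from time $0$ to time $1$ of
$$\frac{\mathrm dz}{\mathrm d\sigma}=N(z)+t\,e^{\omega\sigma}\,Y(z), \tag{2}$$
and put $g_t=S\circ\phi_t$. This is a holomorphic germ commuting with $K$, with the same $\nu$-jet as $f$.

We first show that $g_t$ is formally conjugate to $f$. We look for $H_w(z)=z+\sum_{k\ge1}w^kZ_k(z)$, with $Z_k(O)=0$, satisfying
$$\omega w\,\partial_wH_w+\mathrm dH_w\cdot N=N\circ H_w+w\,Y\circ H_w. \tag{3}$$
The coefficient of $w^k$ expresses $(k\omega+\mathcal D)Z_k$ as a linear combination of terms of two kinds:
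$$\mathrm d^lN(Z_{k_1},\dots,Z_{k_l})\quad\Big(l\ge2,\ \sum k_i=k\Big),\qquad \mathrm d^lY(Z_{k_1},\dots,Z_{k_l})\quad\Big(l\ge0,\ \sum k_i=k-1\Big).$$
The operator $k\omega+\mathcal D$ is invertible on every jet space. So (3) has a unique solution, and $Z_1=(\omega+\mathcal D)^{-1}Y$.

By induction, $Z_k$ vanishes to order at least $k+1$. Thus the coefficients of degree $d$ of $H_w$ are polynomials in $w$ of degree at most $d-1$. This property is preserved under composition and inversion. In particular, $H_w$ is a formal map tangent to the identity for every $w\in\mathbb C$.

By uniqueness, $H_w$ commutes with $K$. Moreover $S^{-1}\circ H_w\circ S$ and $H_{\zeta w}$ both solve (3) with $\zeta Y$ in place of $Y$, so
$$H_w\circ S=S\circ H_{\zeta w}.$$
By (3), the path $\sigma\mapsto H_{te^{\omega\sigma}}\circ\exp(\sigma N)$ solves (2) in every jet space. Hence $\phi_t\circ H_t=H_{\zeta t}\circ\exp N$, and
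$$g_t\circ H_t=S\circ H_{\zeta t}\circ\exp N=H_t\circ f .$$

It follows that
$$(g_t)_s=H_t\circ S\circ H_t^{-1}=S\circ H_{\zeta t}\circ H_t^{-1}=S+t(\zeta-1)SZ_1+O(t^2). \tag{4}$$
The coefficients of degree $d$ of this series are polynomials in $t$ of degree less than $d$. Let $E_j$ be the compact set of those $|t|\le j$ for which, for every $d$, all these coefficients have modulus at most $j^d$.

Bernstein's lemma [Ran, Theorem 5.5.7] gives, for each non-polar compact set $E\subset\mathbb C$, a constant $C$ such that $\sup_{|t|\le1}|p|\le C^{\deg p}\sup_E|p|$ for all polynomials $p$. If some $E_j$ were non-polar, this bound, Cauchy's inequality and (4) would show that $Z_1$ converges. So all the $E_j$ are polar, and their union has measure zero. For any $t$ outside this union $(g_t)_s$ diverges, and we take $g=g_t$. ∎

*Proof in case (b).* Apply Lemma 2.2 to $\Gamma=\{P: t^P=1\text{ for all }t\in K\}$, obtaining $J$ and $\theta$. Write $z=(x,y)$, where $x$ denotes the variables with index in $J$. Call $\theta_j$ the *height* of the index $j$, and call $j$ the *target* of $z^Qe_j$.

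Every monomial of $\mathcal R(K)$ satisfies $\langle Q,\theta\rangle=\theta_j$. It therefore involves only variables of height at most $\theta_j$, and it involves some $y$ exactly when $j\notin J$.

By (b) and Lemma 2.2(ii), every $K$-invariant Laurent monomial in $x$ is $S$-invariant. So bad monomials have target outside $J$. The pull-back $f^*Y=(\mathrm df)^{-1}\,Y\circ f$ preserves both $K$-equivariance and multipliers.

We now define a nonzero $f^*$-invariant space $\mathcal A$ of formal series of bad monomials, all with the same multiplier $\zeta$.

*First case: some bad monomial has degree at least $2$ in $y$.* Among these monomials choose one whose target has maximal height $\eta$, and let $\zeta$ be its multiplier. Let $\mathcal A$ consist of the series of bad monomials with multiplier $\zeta$, degree at least $2$ in $y$, and target of height $\eta$. Such monomials involve only variables of height less than $\eta$.

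The map $f$ preserves the ideal $(y)$, and $\mathrm df$ is block triangular with respect to heights. So for $Y\in\mathcal A$, the monomials of $f^*Y$ have degree at least $2$ in $y$ and targets of height at least $\eta$. By maximality of $\eta$, we have $f^*Y\in\mathcal A$.

*Second case: all bad monomials are linear in $y$.* For $i,j\notin J$, write $i\sim j$ if $x^Pz_ie_j$ commutes with both $K$ and $S$ for some Laurent monomial $x^P$. This is an equivalence relation.

Fix a bad monomial $x^Qz_ie_j$, with multiplier $\zeta$. Then $i\not\sim j$, because $K$-invariant Laurent monomials in $x$ are $S$-invariant. Let $\mathcal A$ consist of the series of bad monomials $x^{Q'}z_{i'}e_{j'}$ with multiplier $\zeta$, $i'\sim i$ and $j'\sim j$.

We have $f(x,y)=(F(x),B(x)y+O(|y|^2))$, where $B$ is block diagonal with respect to $\sim$. If $Y=(0,C(x)y)\in\mathcal A$, then $f^*Y$ consists of bad monomials, so it is linear in $y$. Hence $f^*Y=(0,B(x)^{-1}C(F(x))B(x)y)\in\mathcal A$.

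In both cases $\mathcal A$ is stable under multiplication by $\psi$, and no element of $\mathcal A$ depends on a variable whose index is a target in $\mathcal A$. So, for $Y,Z\in\mathcal A$,
$$\exp Y=\mathrm{id}+Y,\qquad \exp Y\circ\exp Z=\exp(Y+Z),\qquad f^{-1}\circ\exp Y\circ f=\exp(f^*Y).$$
On $\mathcal A$ we have $f^*=\zeta e^{\mathcal D}$. Taking the logarithm on each jet space shows that $\mathcal D$ preserves $\mathcal A$.

Apply Lemma 5.1 with $\rho(x)=(\zeta e^x-1)^{-1}$ and with a monomial $Y_0\in\mathcal A$ of degree larger than $\nu$. We obtain a holomorphic $Y\in\mathcal A$ and a divergent $Z\in\mathcal A$, both of order larger than $\nu$, with $f^*Z-Z=Y$. Put $H=\mathrm{id}+Z$. Then
$$g=H\circ f\circ H^{-1}=f\circ(\mathrm{id}+Y)$$
is holomorphic, whereas $g_s=H\circ S\circ H^{-1}=S\circ(\mathrm{id}+(\zeta-1)Z)$ diverges. ∎

*Proof of Theorem 1.6.* A germ $g$ as in (i) commutes with $K$ and has linear part $A$. If $\mathcal R(K)\subseteq\mathcal R(\lambda)$, it is already in normal form. If an iterate of $f$ fixes the $K$-invariant functions, it fixes all invariant formal series. The same is then true of $g$, and Theorem 1.5 applies. So (ii) implies (i).

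Suppose that (ii) fails. Since $f^m=S^m\circ\exp(mN)$ does not fix all the invariants, there is a $K$-invariant monomial $\psi$ with $N\psi\ne0$. Its power $\psi^m$ is invariant under $K$ and $S$, and $N(\psi^m)\ne0$. By Proposition 5.2, (i) fails. ∎

**Corollary 5.3.** *Let $f_0$ be a normal form with linear part $A$ commuting with a closed group $K$ of diagonal unitary matrices. Suppose that $\mathcal R(K)\not\subseteq\mathcal R(\lambda)$, and that some nonconstant monomial $\psi$ is invariant under $K$ and $S$. Then for every $\nu\ge1$ there are formally conjugate holomorphic germs $f$ and $g$, commuting with $K$ and having the same $\nu$-jet as $f_0$, such that $f$ is in normal form and $g$ is not normalizable.*

*Proof.* Let $N$ be the truncation of $\log(S^{-1}f_0)$ at degree $\nu$. If $N\psi=0$, add to $N$ the field $\psi^\nu\sum_j z_je_j$. Now $N$ is polynomial, invariant under $K$ and $S$, and $N\psi\neq0$. Apply Proposition 5.2(a) to $f=S\circ\exp N$. ∎

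## 6. Poincaré–Dulac normalization and weight matrices

*Proof of Theorem 1.4.* If $\mathcal R(\Theta)\subseteq\mathcal R(\lambda)$, a germ commuting with $T_\Theta$ is in normal form. If $\mathcal R(\Theta)$ is finite, all $T_\Theta$-invariant functions are constant by Lemma 2.2(i), and Theorem 1.5 applies. Assertion (i) is Corollary 5.3 with $f_0=A$.

For (ii), take a nonconstant $T_\Theta$-invariant monomial $u=z^Q$. The rows of $\Theta$ are constant along each Jordan block. So we may assume that $u$ involves only coordinates that are eigenfunctions of $A$. If $\lambda^Q$ is a root of unity, (i) applies to a power of $u$. Assume that it is not.

By Cremer's theorem [C], there is $\mu$ of modulus one, not a root of unity, such that the polynomial $p(x)=\mu x(1+x)^{|Q|}$ is not holomorphically linearizable at $0$.

The group generated by the $\lambda_j$ is the product of a finite cyclic group and a free abelian group. Choose a basis $\gamma_1,\gamma_2,\dots$ of the free factor such that $\lambda^Q=\varepsilon\gamma_1^k$, with $k\ge1$ and $\varepsilon$ a root of unity. Fix the roots of unity, send $\gamma_1$ to a $k$-th root of $\mu/\varepsilon$, and send the other $\gamma_i$ to generic points of the unit circle. This defines an injective homomorphism into the circle. The images $\lambda'_j$ of the $\lambda_j$ satisfy exactly the same relations as $\lambda$, and $\lambda'^Q=\mu$.

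Let $A'$ be the corresponding Jordan matrix. The germ $g(z)=(1+u(z))A'z$ commutes with $T_\Theta$ and satisfies $u\circ g=p\circ u$. If $\ell$ is the formal linearization of $p$, then $\ell\circ u$ is an eigenfunction of composition with $g$, hence also with $g_s$. Thus $u\circ g_s=p\circ u$.

If $g$ were normalizable, $g_s$ would be holomorphically conjugate to a unitary matrix, and would have small invariant neighbourhoods of $O$. Since $u$ is an open map, $p$ would have a bounded invariant neighbourhood of $0$. Then $p$ would be linearizable, a contradiction. ∎

*Proof of Theorem 1.2.* (i) Any weight matrix with columns orthogonal to $L$ is necessary, because its torus commutes with all normal forms. If $\lambda$ is saturated, $\Theta_\lambda$ is sufficient by Theorem 1.4.

If $\mathcal R(\lambda)$ is finite, Lemma 2.2 applied to $\{P:\lambda^P=1\}$ gives a vector $\theta\in L^\perp$ of positive integers. Then $\mathcal R(\theta)$ is finite, and so is its subset $\mathcal R(\Theta_\lambda)$. By Theorem 1.4, both $\theta$ and $\Theta_\lambda$ are sufficient.

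(ii) Choose $Q\in\mathbb N^n\setminus\{0\}$ with $\lambda^Q=1$. Since $Q\in L$, the monomial $z^Q$ is invariant under $S$ and $T_\lambda$. Since $\lambda$ is not saturated, $\mathcal R(T_\lambda)\not\subseteq\mathcal R(\lambda)$.

Apply Corollary 5.3 with $K=T_\lambda$, with the germ $f_0$ of Proposition 4.1, and with any $\nu\ge M$. The resulting germs $f$ and $g$ commute with $T_\lambda$. By Proposition 4.1, for each of them the linear parts of the commuting torus actions are exactly the continuous homomorphisms from tori into $T_\lambda$. ∎

*Proof of Theorem 1.3.* If $\mathcal R(\lambda)\subseteq\mathcal R(\Theta)$, then $\Theta$ is necessary. Conversely, let $\Theta$ be necessary. By Proposition 4.1, a matrix commuting with $A$ conjugates $T_\Theta$ into $T_\lambda$. Such a matrix commutes with $T_\lambda$, so $T_\Theta\subseteq T_\lambda$. Hence $\mathcal R(\lambda)\subseteq\mathcal R(\Theta)$.

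In this situation $T_\Theta$ and $S$ have a common nonconstant invariant monomial. By Theorem 1.4, $\Theta$ is then sufficient exactly when $\mathcal R(\Theta)=\mathcal R(\lambda)$.

We next bound the rank from below. Suppose that $\mathcal R(\Theta)=\mathcal R(\lambda)$. Looking at the monomials $z^Qz_1e_1$, we see that $T_\Theta$ and $S$ have the same invariant monomial functions. By Lemma 2.2(ii), they have the same invariant Laurent monomials in the variables $z_i$, $i\in I$. So the rows of $\Theta$ indexed by $I$ have rank $s$.

If $I\ne\{1,\dots,n\}$, Lemma 2.2(iii) gives a vector $\theta^0$ in the rational span of the columns that vanishes on $I$ and is positive elsewhere. In that case the rank of $\Theta$ is at least $s+1$.

Finally, let $\lambda$ be saturated, so that this discussion applies to $\Theta_\lambda$. If $I=\{1,\dots,n\}$, then $\Theta_\lambda$ has rank $s$. Otherwise let $V=L^\perp\cap\mathbb Q^n$, and let $V_0\subset V$ be the subspace of vectors vanishing on $I$. It has codimension $s$ and contains $\theta^0$.

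For $\theta\in V_0$ close to $\theta^0$, consider the exponents of monomials that are orthogonal to $\theta$. Their entries outside $I$ lie in a fixed finite set, since they are at least $-1$ and $\theta$ is positive there. Avoiding finitely many proper subspaces of $V_0$, we can choose $\theta$ so that every such exponent is orthogonal to all of $V_0$.

Take as columns $\theta$ and a basis of a complement of $V_0$ in $V$, and clear denominators. The resulting matrix has rank $s+1$ and the same resonant monomials as $\Theta_\lambda$. ∎

*Proof of Corollary 1.7.* Let $K$ be the group of Remark 2.3 for the spectrum $(\lambda_1^k,\dots,\lambda_n^k)$. A germ commutes with $K$ if and only if it commutes with $S^k$. We have $(f^k)_s=f_s^k$, and $f$ commutes with this map. By Lemma 2.1, $f^k$ is therefore normalizable exactly when $f$ commutes with $K$ after a holomorphic change of coordinates tangent to the identity.

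If $\mathcal R(K)=\mathcal R(\lambda)$, such a germ is in normal form. If $\mathcal R(\lambda)$ is finite, $K$ has only constant invariants, and Theorem 1.5 applies. In the remaining case Corollary 5.3 gives a counterexample. ∎

**Example 6.1.** Let $\lambda=(\mu,-\mu,\mu^2)$, where $\mu$ is not a root of unity. The monomials $z_1^2e_3$ and $z_2^2e_3$ are resonant, while $z_1z_2e_3$ is not. No weight matrix has these resonances, so Theorem 1.1 does not apply. Nevertheless $\mathcal R(\lambda)$ is finite, and the circle with weights $(1,1,2)$ is necessary and sufficient. For $(1,\mu,-\mu,\mu^2)$ we are instead in case (ii) of Theorem 1.2.

**Example 6.2.** If $\lambda^Q$ is a root of unity other than $1$ for some $Q\in\mathbb N^n$, then case (ii) of Theorem 1.2 holds. This applies, with $Q=(6,1)$, to the spectrum
$$\lambda=\big(e^{2\pi i(1/7+\sqrt2)},\,e^{2\pi i(3/7-6\sqrt2)}\big)$$
of [R, Example 7.9].

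**Example 6.3.** There are saturated spectra with infinitely many resonances that Theorem 1.1 does not cover. For multiplicatively independent $a,b,c$, take
$$\lambda=(a^2,\,a^3,\,b,\,-ab,\,a^6,\,a^2b^2,\,c,\,-c,\,1).$$
Up to powers of $z_9$, the resonant monomials are the $z_je_j$ and
$$z_1^3e_5,\qquad z_2^2e_5,\qquad z_1z_3^2e_6,\qquad z_4^2e_6 .$$
These are exactly the resonant monomials of the matrix with columns $(2,3,0,1,6,2,0,0,0)$, $(0,0,1,1,0,2,0,0,0)$, $e_7$ and $e_8$. So $\lambda$ is saturated.

The monomial $z_7z_9e_8$ has multiplier $-1$, so we are in the pure torsion case of [R]. The vector $P=e_1-e_2-e_3+e_4$ satisfies $2P\in L$ and $\lambda^P=-1$. A simple tuple of toric vectors would be orthogonal to $P$, which would force $\lambda^P=1$. Hence the spectrum cannot be simplified.

**Example 6.4.** Let $\lambda=(1,\mu_2,\dots,\mu_n)$, with $n\ge 2$ and the $\mu_j$ multiplicatively independent. The criterion of [R] uses a torus of dimension $n-1$. Here $I=\{1\}$ and $s=0$, so by Theorem 1.3 a circle is enough.

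## References

[B] S. Bochner, *Compact groups of differentiable transformations*, Ann. of Math. 46 (1945), 372–381.

[C] H. Cremer, *Zum Zentrumproblem*, Math. Ann. 98 (1928), 151–163.

[CW] G. Cicogna, S. Walcher, *Convergence of normal form transformations: the role of symmetries*, Acta Appl. Math. 70 (2002), 95–111.

[É] J. Écalle, *Les fonctions résurgentes, Tome II*, Publ. Math. d'Orsay, 1981.

[MR] J. Martinet, J.-P. Ramis, *Problèmes de modules pour des équations différentielles non linéaires du premier ordre*, Publ. Math. IHÉS 55 (1982), 63–164.

[PM1] R. Pérez-Marco, *Total convergence or general divergence in small divisors*, Comm. Math. Phys. 223 (2001), 451–464.

[PM2] R. Pérez-Marco, *Linearization of holomorphic germs with resonant linear part*, arXiv:math/0009030.

[R] J. Raissy, *Torus actions in the normalization problem*, J. Geom. Anal. 20 (2010), 472–524. Numbering refers to arXiv:0904.0319.

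[Ran] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[St] R. Steinberg, *Conjugacy Classes in Algebraic Groups*, Lecture Notes in Math. 366, Springer, 1974.

[V] S. M. Voronin, *Analytic classification of germs of conformal mappings $(\mathbb C,0)\to(\mathbb C,0)$ with identity linear part*, Funct. Anal. Appl. 15 (1981), 1–13.

[Z] N. T. Zung, *Convergence versus integrability in Poincaré–Dulac normal form*, Math. Res. Lett. 9 (2002), 217–228.
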